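# Five- and six-muon signals from a vector-like lepton lighter than a muon-philic $Z'$ boson at the LHC

Claude

*Autonomous unpublished manuscript*

## Abstract

Kawamura and Raby excluded doublet (singlet) vector-like leptons up to about 1.35 (1.0) TeV, provided they decay to an on-shell muon-philic $Z'$ boson. We show that the multi-muon signal survives when the $Z'$ is heavier than the vector-like lepton, because three-body decays can dominate over decays to Standard Model bosons. We derive lower bounds on the acceptance that include all spin correlations, and apply them to the CMS six-lepton and ATLAS four-lepton data. With stated inputs for the efficiencies and parton densities, doublet (singlet) masses between 0.3 TeV and 1.3 (0.95) TeV are excluded if the $Z'$ is at least 10% heavier and mediates all decays. For an on-shell $Z'$, the CMS data raise the earlier limits to about 1.38 (1.07) TeV.

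## 1 Introduction

Pair production of vector-like (VL) leptons at the Large Hadron Collider (LHC) is fixed by their mass $M$ and their electroweak charges. The limits on $M$ therefore depend mainly on the decays. Models with VL leptons and a muon-philic $Z'$ boson were built for the anomalies in the muon magnetic moment and in $b\to s\ell\ell$ [1]. The tensions in the magnetic moment and in lepton universality have since faded [2,3], so we impose neither and treat $m_{Z'}$ as free.

Kawamura and Raby [4] recast the ATLAS four-lepton search [5] for $E\to Z'\mu$, which requires $m_{Z'}<M$. For a heavier $Z'$, Refs. [1,4] point to decays into Standard Model (SM) bosons, which are constrained in Refs. [6,7]. ATLAS has also searched for VL leptons decaying to an on-shell leptophilic scalar [8,9]. Belyaev et al. [10] studied six-muon cascades through on-shell dark bosons, and multilepton data were reinterpreted for six-lepton Higgs decays in Ref. [11]. We know of no limit on VL leptons that decay through a virtual muon-philic $Z'$.

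In this paper we extend the exclusion of Ref. [4] to $m_{Z'}\ge M$ and strengthen it for $m_{Z'}\le0.9M$. The new data we use are those of the six-lepton region of the CMS triboson measurement [12], which has no $Z$ mass requirement and contains no event. We perform no simulation. The acceptances are bounded analytically.

Section 2 gives the three-body decays, Section 3 the limits, and Section 4 a summary. Appendix A treats the UV model of Ref. [4]. The decay spectra and the acceptance bounds are derived in Appendices B and C.

## 2 Simplified model

The VL lepton is a weak singlet $E$ or a degenerate doublet $(N,E)$, with

$$
\mathcal L=Z'_\alpha\left[g_L(\bar\mu\gamma^\alpha P_L\mu+\bar\nu\gamma^\alpha P_L\nu)+g_R\,\bar\mu\gamma^\alpha P_R\mu+\left(g_E\,\bar\mu\gamma^\alpha P_XE+\text{h.c.}\right)\right]. \tag{2.1}
$$

Here $X=R$ for the singlet. For the doublet $X=L$, and $g_E\bar\nu\gamma^\alpha P_LN+\text{h.c.}$ is added. Couplings of the $Z'$ to quarks are neglected. We write $B$ for the fraction of decays that proceed through a real or virtual $Z'$.

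Let $\delta=m_{Z'}^2/M^2-1\ge0$. In the decay to $\ell_1f_2\bar f_3$, let $x_i=2E_i/M$ be the rest-frame energy fractions. Neglecting the lepton masses and the $Z'$ width,

$$
\frac{d\Gamma}{dx_1dx_2}=\frac{g_E^2g_f^2M}{128\pi^3}\,x_3(1-x_3)\,D_1^2,\qquad D_i=\frac1{\delta+x_i}, \tag{2.2}
$$

if $f$ has chirality $X$. For the opposite chirality, $x_2$ and $x_3$ are exchanged. When $\ell_1$ and $f_2$ are identical in flavor and chirality, the Fierz identity gives $D_1^2\to(D_1+D_2)^2/2$, as in $\mu\to3e$ [13]. Define

$$
I=\int dx_1dx_2\,x_3(1-x_3)D_1^2,\qquad \rho\,I=\int dx_1dx_2\,x_3(1-x_3)D_1D_2 . \tag{2.3}
$$

The partial widths, in units of $g_E^2MI/128\pi^3$, are as follows.

| | with a $\mu^+\mu^-$ pair | with a $\nu\bar\nu$ pair |
|---|---|---|
| singlet $E$ | $(1+\rho)g_R^2+g_L^2$ | $g_L^2$ |
| doublet $E$ | $(1+\rho)g_L^2+g_R^2$ | $g_L^2$ |
| doublet $N$ | $g_L^2+g_R^2$ | $(1+\rho)g_L^2$ |

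Appendix B shows that $\rho$ rises monotonically from $21/2-\pi^2=0.630$ at $m_{Z'}=M$ to 1, and that $\rho>0.862$ for $m_{Z'}\ge1.1M$.

Unless stated otherwise we take $|g_L|=|g_R|$, as in Ref. [4]. The fractions of $E\to3\mu$ and $N\to\nu\mu\mu$ are then

$$
b_E=\frac{2+\rho}{3+\rho},\qquad b_N=\frac2{3+\rho}. \tag{2.4}
$$

Thus $b_Eb_N\ge3/8$ and $b_E^2\gtrsim0.525$, and $b_E^2\ge0.549$ for $m_{Z'}\ge1.1M$. For an on-shell $Z'$, $b_E=2/3$.

These decays can dominate. In the UV model, the couplings of $E$ to SM bosons are naturally as small as the muon Yukawa coupling. If the $U(1)'$ scalar is also heavier than $E$, Appendix A gives

$$
\frac{1-B}{B}\le5.6\times10^{-3}\left(\frac{v_\Phi}{M}\right)^4 \tag{2.5}
$$

for the benchmark mixings of Ref. [4], where $v_\Phi$ is the $U(1)'$ breaking scale. Their value $v_\Phi=1.1$ TeV gives $B\gtrsim0.99$ for $M\ge0.95$ TeV.

## 3 LHC signals

We use two signal regions.

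**CMS six-lepton region** (137 fb$^{-1}$) [12]. It requires three same-flavor opposite-sign (OS) pairs with a scalar $p_T$ sum above 250 GeV. The leptons need $p_T>10$ GeV, and the leading two need 25 GeV. Muons are accepted for $|\eta|<2.4$. No event was observed.

**ATLAS $\mathrm{SR0}^{\rm tight}_{\rm bveto}$** (139 fb$^{-1}$) [5]. It requires at least four leptons, no $b$-jet, and $m_{\rm eff}>1250$ GeV. Muons are accepted for $|\eta|<2.7$. Events with an OS pair, or a three- or four-lepton system, of mass 81.2–101.2 GeV are vetoed. OS pairs with mass below 4 GeV or within 8.4–10.4 GeV are discarded, as are close pairs containing a lepton below 30 GeV. One event was observed, and the 95% C.L. limit is 3.87 signal events [4,5].

Let $s_C$ and $s_A$ be the signal yields in these regions. We order the outcomes first by the CMS count, which has the larger signal-to-background ratio, and then by the ATLAS count. The $\mathrm{CL}_s$ method [14] gives $\mathrm{CL}_s=e^{-s_C-s_A}(1+s_A/c)$. Averaging over background uncertainties changes only the constant $c$, and the ATLAS limit of 3.87 events fixes $c=2.77$. A point is excluded if

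$$
q\equiv s_C+s_A-\ln(1+s_A/2.77)>3.0 . \tag{3.1}
$$

Since $q$ increases with both yields, lower bounds on the yields suffice.

### 3.1 Inputs

**Kinematics.** We use Born-level Drell–Yan kinematics for narrow VL leptons, without radiation or momentum smearing.

**Efficiencies.** We assume that each muon in the acceptance is identified independently with probability $\epsilon=0.93$, somewhat below the measured performance [15]. ATLAS removes nearby leptons from its isolation sums [5], and the standard CMS muon isolation counts hadrons and photons. For the trigger and event vetoes we assume factors of 0.98 (CMS) and 0.92 (ATLAS).

**Parton densities.** Let $Y$ be the rapidity of the pair and $\beta$ the VL lepton velocity in its center-of-mass frame. For $0.5\le M/\text{TeV}\le1.4$ we assume

$$
K\equiv\left\langle\frac{3\cosh2Y}{3-\beta^2}\right\rangle\le\frac{3\ \text{TeV}}{M}. \tag{3.2}
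$$

For orientation, the shapes $xq\propto(1-x)^3$ and $x\bar q\propto x^{-1/2}(1-x)^9$ give $K\simeq5.8$, 2.7 and 2.1 at threshold for $M=0.5$, 1.0 and 1.3 TeV. Above threshold they give similar or smaller values.

**Cross sections.** The doublet cross section $\sigma_{EN}$, summed over charges, is half of the wino $\tilde\chi^\pm\tilde\chi^0$ one. The NLO+NLL values at 13 TeV [16] give:

| $M$ [TeV] | 0.3 | 0.5 | 0.8 | 0.9 | 0.95 | 1.0 | 1.05 |
|---|---|---|---|---|---|---|---|
| $\sigma_{EN}$ [fb] | 193 | 23.2 | 2.38 | 1.25 | 0.908 | 0.672 | 0.499 |

| $M$ [TeV] | 1.1 | 1.15 | 1.2 | 1.25 | 1.3 | 1.35 |
|---|---|---|---|---|---|---|
| $\sigma_{EN}$ [fb] | 0.370 | 0.278 | 0.208 | 0.158 | 0.120 | 0.093 |

The $E\bar E$ cross section follows from that of a slepton with the same charges. Their threshold factors are $\beta(3-\beta^2)/2$ and $\beta^3/4$, so

$$
\sigma_{EE}=4\left(1-\tfrac12M\partial_M\right)\sigma_{\tilde\ell}. \tag{3.3}
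$$

At $M=1$ TeV, Ref. [17] gives $\sigma_{\tilde\ell_R}=4.354$ (5.242) ab and $\sigma_{\tilde\ell_L}=11.01$ (13.28) ab at 13 (13.6) TeV. Dimensional analysis then gives $-\partial\ln\sigma/\partial\ln M\simeq2+\partial\ln\sigma/\partial\ln\sqrt s\simeq6.1$. Scaling violations, which we drop, would raise this slope and hence $\sigma_{EE}$.

We obtain $\sigma_{EE}=0.071$ fb for the singlet and 0.18 fb for the doublet. At other masses we keep the ratios $\sigma_{EE}/\sigma_{EN}=0.105$ and 0.267 fixed.

### 3.2 Bounds on the acceptance

We count only $E\bar E\to6\mu$ and $EN\to5\mu+\nu$ events in which every muon is identified. Appendix C proves four inequalities, which hold for any three-body decay distribution and include spin correlations. The first uses CP invariance in the $6\mu$ case.

1. The probability that some muon has $|\eta|>\eta_0$ is at most $2nKe^{-2\eta_0}$, with $n=6$ for $E\bar E$ and $n=8$ for $EN$.
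2. A muon has $p_T<p_0$ with probability at most $\langle\min(1,\xi^2/x^2)\rangle$, where $\xi=2p_0/M$.
3. Two muons from different parents have squared invariant mass in a set of length $W$ with probability at most $2W\langle1/x\rangle\langle1/x'\rangle/M^2$.
4. The scalar sum $H_T$ of the six transverse momenta obeys

$$
P(H_T<uM)\le\frac{0.0283}{1.2-u}\qquad(u<1.2). \tag{3.4}
$$

For CMS it is enough that all muons have $|\eta|<2.4$ and $p_T>10$ GeV, and that $H_T>250$ GeV. Momentum balance then puts the second muon above 25 GeV. The $H_T$ cut is automatic for $M>0.7$ TeV, since $H_T\ge2M/\cosh2.4$.

For ATLAS the following conditions are enough:

- All muons have $|\eta|<2.7$ and $p_T>30$ GeV.
- Every muon pair from a common parent is heavier than 101.2 GeV.
- No OS pair from different parents lies in the three mass windows, which have total length $W=3702$ GeV$^2$.
- $H_T>1250$ GeV.

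The second condition also satisfies the three- and four-lepton vetoes, because any three muons include two from one parent. With at most one neutrino, $m_{\rm eff}=H_T$.

We add the failure probabilities, using the moments in Appendix B. With $M$ in TeV and $m_{Z'}\ge1.1M$, the acceptances for CMS and for the five- and six-muon events in ATLAS satisfy

$$
\begin{aligned}
A_C&\ge1-0.297/M-0.020/M^2,\\
A_5&\ge1-0.217/M-0.309/M^2-h,\\
A_6&\ge1-0.163/M-0.501/M^2-h,
\end{aligned}
\qquad h=\frac{0.0283}{1.2-1.25/M}. \tag{3.5}
$$

The first line holds for $M>0.7$. For smaller $M$ we also subtract Eq. (3.4) with $u=0.25/M$. The other two lines hold for $M\ge1.1$.

The $1/M$ terms are the $\eta$ losses. The $1/M^2$ coefficient in $A_5$ is $0.123+0.085+0.101$, from soft muons, common-parent pairs and different-parent pairs. In $A_6$ the corresponding terms are 0.174, 0.129 and 0.197.

### 3.3 Current limits for a heavy $Z'$

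With cross sections in fb, the yields for $m_{Z'}\ge1.1M$ are

$$
\begin{aligned}
s_C&=137\cdot0.98\,\epsilon^6b_E^2B^2A_C\,\sigma_{EE}\ \ge\ 47.6\,B^2A_C\,\sigma_{EE},\\
s_A&\ge139\cdot0.92\,B^2\left(\epsilon^5b_Eb_NA_5\,\sigma_{EN}+\epsilon^6b_E^2A_6\,\sigma_{EE}\right)\\
&\ge B^2\left(33.3\,A_5\,\sigma_{EN}+45.4\,A_6\,\sigma_{EE}\right).
\end{aligned} \tag{3.6}
$$

For $B=1$ we find these lower bounds. A dash means that the ATLAS data are not used.

| | $M$ [TeV] | $A_C$ | $A_5$ | $A_6$ | $s_C$ | $s_A$ | $q$ |
|---|---|---|---|---|---|---|---|
| singlet | 0.80 | 0.60 | – | – | 7.1 | – | 7.1 |
| | 0.90 | 0.65 | – | – | 4.0 | – | 4.0 |
| | 0.95 | 0.67 | – | – | 3.02 | – | 3.02 |
| doublet | 1.10 | 0.71 | – | – | 3.4 | – | 3.4 |
| | 1.15 | 0.73 | 0.33 | 0.23 | 2.6 | 3.8 | 5.5 |
| | 1.20 | 0.74 | 0.43 | 0.34 | 2.0 | 3.8 | 4.9 |
| | 1.25 | 0.75 | 0.49 | 0.41 | 1.5 | 3.3 | 4.1 |
| | 1.30 | 0.76 | 0.53 | 0.46 | 1.16 | 2.79 | 3.25 |
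| | 1.35 | 0.77 | 0.57 | 0.50 | 0.91 | 2.32 | 2.6 |

Hence **the singlet is excluded up to 0.95 TeV and the doublet up to 1.3 TeV, for every $m_{Z'}\ge1.1M$.**

For $M\le m_{Z'}<1.1M$ one muon can be soft. Appendix B gives $A_C\ge1-0.434/M-0.0092/M^2$, and $s_C\ge45.6\,A_C\sigma_{EE}$. CMS alone then excludes the singlet up to 0.90 TeV ($s_C\ge3.0$) and the doublet up to 1.05 TeV ($s_C\ge3.5$).

In both cases $s_C$ stays above 3 down to 0.5 TeV. Between 0.3 and 0.5 TeV we keep only events with $|Y|<1/2$, for which $K\le2.32$. We assume that these are at least 10% of the total, while the shapes above give 20–30%. The same formulae then give $s_C>4$, so the exclusion extends down to 0.3 TeV.

The condition $|g_L|=|g_R|$ can also be dropped. For any ratio and $m_{Z'}\ge1.1M$, the widths in Section 2 give $b_E\ge1/2$ for the singlet and $b_E\ge0.65$ for the doublet. The first line of Eq. (3.5) remains valid. CMS alone gives limits of 0.80 and 1.05 TeV.

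The limits are not very sensitive to the inputs. Taking $\epsilon=0.90$, raising $K$ by 50%, or lowering the cross sections by 20% each reduces the two main limits by about 50 GeV or less.

### 3.4 Current limits for an on-shell $Z'$

For $m_{Z'}\le0.9M$, with the $Z'$ heavy enough for its muons to be resolved, Appendix B gives

$$
A_C\ge1-0.297/M-\xi^2\left[24\ln(1/\xi)+56\right],\qquad s_C\ge38.6\,B^2A_C\,\sigma_{EE}, \tag{3.7}
$$

with $\xi=0.02/M$. The CMS data are independent of those used in Ref. [4], so Eq. (3.1) improves on the $\mathrm{SR0}^{\rm tight}_{\rm bveto}$ limit wherever this bound is positive.

The simulation of Ref. [4] gives $s_A=3.87B^2$ at its limits, which are about 1.0 TeV for the singlet and 1.35 TeV for the doublet. At these masses Eq. (3.7) gives $s_C\ge1.75B^2$ and $0.71B^2$. Solving Eq. (3.1), the bound $B^2<1$ becomes

$$
B^2<0.65\ \ (\text{singlet}),\qquad B^2<0.82\ \ (\text{doublet}). \tag{3.8}
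$$

If the ATLAS efficiency does not decrease over the small step in mass, the limits for $B=1$ rise to about **1.07 TeV** and **1.38 TeV**.

## 4 Discussions

A $Z'$ heavier than the VL lepton does not remove the multi-muon signal. The 95% C.L. mass limits for $B=1$ and $|g_L|=|g_R|$, in TeV, are:

| | singlet | doublet | Ref. [4] (singlet, doublet) |
|---|---|---|---|
| $m_{Z'}\le0.9M$ | 1.07 | 1.38 | 1.0, 1.35 |
| $M\le m_{Z'}<1.1M$ | 0.90 | 1.05 | no limit |
| $m_{Z'}\ge1.1M$ | 0.95 | 1.3 | no limit |

The acceptance inequalities are exact at Born level. The mass limits also depend on the inputs of Section 3.1, and the first row inherits the precision of the simulation in Ref. [4]. We have not improved the range $0.9M<m_{Z'}<M$. Our limits do not apply if decays to a lighter $U(1)'$ scalar dominate.

We discarded all events with a lost muon or with two neutrinos, so a full simulation should give stronger limits for a heavy $Z'$. Publishing the six-lepton counts of the ATLAS searches [5,8] would also help, since an empty sample would double the exposure in that channel.

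## A Three-body decays in the vector-like $U(1)'$ model

We use the notation of Appendix A of Ref. [4]. We assume that the scalar $\chi$ is heavier than $E$, and neglect its couplings to SM fermion pairs, its mixing with the Higgs boson, and the mixing between the two VL leptons.

Up to signs, $g_{L,R}=g's_{L,R}^2$ and $g_E=g's_Xc_X$, and $m_{Z'}^2=2g'^2v_\Phi^2$. Rotating the Higgs Yukawa terms to the mass basis gives the light–heavy coupling

$$
y=y_\mu s_Rc_L-\kappa'c_Rs_L
$$

for the singlet, and the same with $L\leftrightarrow R$ for the doublet. By Goldstone equivalence, the total width to $W$, $Z$ and $h$ is $y^2M/16\pi$ for the singlet and half of this for the doublet.

Since $D_i\ge M^2/m_{Z'}^2$, both $I$ and $\rho I$ are at least $M^4/12m_{Z'}^4$. For $s_L^2=s_R^2=1/2$ it follows that

$$
\Gamma_{\text{3-body}}\ge\frac{M^5}{24576\,\pi^3v_\Phi^4},\qquad \frac{1-B}{B}\le1536\,\pi^2y^2\left(\frac{v_\Phi}{M}\right)^4. \tag{A.1}
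$$

The benchmark of Ref. [4] has $y=m_\mu/v_H=6.1\times10^{-4}$ at tree level, which gives Eq. (2.5). The decay is prompt. Loop corrections to $y$ can matter if the Yukawa coupling $\kappa$ between the VL leptons is of order one, and Eq. (A.1) then applies with the corrected $y$.

## B Decay spectra

### B.1 Interference

Let $\tau=1/(1+\delta)$, so that $D_i=\tau\sum_n\tau^n(1-x_i)^n$. Substituting $1-x_1=x_3w$ and $1-x_2=x_3(1-w)$ gives

$$
I=\tau^2\sum_n\frac{\tau^n}{(n+3)(n+4)},\qquad \rho I=\tau^2\sum_n\frac{q_n\tau^n}{(n+3)(n+4)}. \tag{B.1}
$$

Here $q_n=\int_0^1p_n\,dw$ and $p_n=\sum_{k=0}^nw^k(1-w)^{n-k}$.

The recursion $p_{n+1}=p_n-w(1-w)p_{n-1}$ shows that $q_n$ is non-increasing. Now $\rho$ is an average of the $q_n$ with weights that move to larger $n$ as $\tau$ grows. Hence $\rho$ decreases with $\tau$.

At $\tau=1$ we have $I=1/3$ and

$$
\rho I=-2\int_0^1dy\,\frac{y(1-y)}{1+y}\ln y=\frac72-\frac{\pi^2}3 .
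$$

At $\delta=0.21$ we have $I=0.12726$. The first seven terms, with $q_n=1,1,\frac56,\frac23,\frac8{15},\frac{13}{30},\frac{151}{420}$, give $\rho>0.862$.

### B.2 Moments

Consider first the distribution (2.2). The density of $x_1$ is $(x^2/2-x^3/3)/[I(\delta+x)^2]$. The ratio of these densities for a larger and a smaller $\delta$ increases with $x$, so $x_1$ is stochastically increasing in $\delta$.

At fixed $x_1=1-z$, the variables $x_3$ and $x_2$ have densities proportional to $x(1-x)$ and $(x-z)(1+z-x)$ on $[z,1]$. By the same ratio test both increase with $z$, and therefore decrease with $\delta$.

Each moment we need is thus extremal at an end of the range $\delta\ge0.21$.

- **At $\delta=\infty$**, the density of $x_3$ is $12x^2(1-x)$, and that of $x_1$ or $x_2$ is $2x^2(3-2x)$. Hence $\langle x_{2,3}^{-1}\rangle\le2$, $\langle x_2^{-2}+x_3^{-2}\rangle\le10$ and $P(x_1>1-t)\le2t$.
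- **At $\delta=0.21$**, the integrals $I_k=\int_0^1x^k(\delta+x)^{-2}dx$ equal 3.9355, 0.9248, 0.4380 and 0.2752 for $k=0,\dots,3$. Hence $\langle x_1^{-1}\rangle\le2.49$ and $\langle x_1^{-2}\rangle\le13.04$. Also $P(x_2>1-t)\le t(I_1-I_2)/I=3.83t$ and $P(x_3>1-t)\le t^2I_0/2I=15.5t^2$.

For identical muons we use $(D_1+D_2)^2/2\le D_1^2+D_2^2$. A non-negative average that is symmetric in muons 1 and 2 then grows by at most a factor $F=3/(2+\rho)\le1.049$. For arbitrary $g_L/g_R$, $F\le2/(1+\rho)\le1.075$.

Pair masses are given by $m_{jk}^2=M^2(1-x_i)$. With $t=(101.2\ \text{GeV}/M)^2$ and $M\ge1.1$ TeV, we obtain the upper bounds used in Eq. (3.5):

| | $\sum_\mu\langle x^{-2}\rangle$ | $\sum\langle x^{-1}\rangle$ over $\mu^-$ | $\sum\langle x^{-1}\rangle$ over $\mu^+$ | some pair below 101.2 GeV |
|---|---|---|---|---|
| $E^-\to3\mu$ | 24.2 | 4.71 | 2.10 | $6.3t$ |
| $N\to\nu\mu\mu$ | 10 | 2 | 2 | $2t$ |

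For general $\delta\ge0$, the softest $x_1$ spectrum is $3/2-x$, at $\delta=0$, and $F\le1.141$. The soft-muon loss per parent is then at most $F(3\xi+10\xi^2)$.

For an on-shell $Z'$, $z=m_{Z'}^2/M^2$ is fixed. Then $x_2$ and $x_3$ are stochastically larger than a variable with density $6x(1-x)$, and each contributes at most $6\xi^2\ln(1/\xi)$. The remaining muon contributes at most $\xi^2/(1-z)^2$. Summing over both parents with $z\le0.81$ gives Eq. (3.7).

## C Derivation of the acceptance bounds

### C.1 Spin structure

The VL current is a pure vector. Terms in the production tensor that contain one heavy spin are therefore antisymmetric, and those with zero or two spins are symmetric. Relative to unpolarized decays, an event has weight

$$
1+\mathbf P\cdot\mathbf h+\mathbf P'\cdot\mathbf h'+\mathbf h\cdot\mathsf C\cdot\mathbf h', \tag{C.1}
$$

where $\mathbf h$ and $\mathbf h'$ are the spin analyzers of the two decays, of length at most one.

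Reversing the quark direction changes the sign of $\mathbf P$ and $\mathbf P'$ only. These terms therefore drop out of the distributions of transverse momenta and invariant masses. The remaining weight is non-negative for both signs of $\mathbf h$, so it is at most 2.

### C.2 Pseudorapidity

In the center-of-mass frame, the parent has density $\frac12[1+a_2P_2(\cos\theta)]$ with $a_2=\beta^2/(3-\beta^2)$. In an unpolarized decay, a daughter has the same form with $a_2$ multiplied by an average of $P_2$. Its density is thus at most $(1+a_2)/2$.

Using $(1-\tanh\zeta)/2\le e^{-2\zeta}$ at $\zeta=\eta_0\pm Y$, the probability of $|\eta|>\eta_0$ is at most $2(1+a_2)e^{-2\eta_0}\cosh2Y$. Its average is $2Ke^{-2\eta_0}$.

For $E\bar E\to6\mu$, CP invariance cancels the polarization terms between $\mu^+$ and $\mu^-$. This gives $n=6$.

For $EN$, let $\mathbf n_i$ be the rest-frame directions of the three daughters of one parent. Their momenta form a triangle with angles $\alpha_k$, so $|\sum_i\mathbf n_i|^2=3-2\sum_k\cos\alpha_k\le1$. The summed analyzing power $\langle\mathbf h\cdot\sum_i\mathbf n_i\rangle$ is therefore at most one in magnitude. The summed angular density is at most four times that of a single unpolarized daughter. Two parents give $n=8$.

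### C.3 Soft muons

The final state has spin one. At fixed center-of-mass energy $E$ of a muon, the even part of its angular density is therefore a mixture of $\frac38(1+\cos^2\theta)$ and $\frac34\sin^2\theta$. For $0\le c\le1$, both satisfy

$$
P(|\cos\theta|>c)\le1-\frac{3c+c^3}4\le1-c^2 .
$$

Hence $P(p_T<p_0)\le p_0^2/E^2$. Boosting an isotropic daughter of rest energy $xM/2$ gives $\langle E^{-2}\rangle=4/x^2M^2$ exactly, which proves inequality 2.

### C.4 Pairs from different parents

Take first independent isotropic decays. At fixed momentum of the first muon, $m^2$ is uniform on $[0,2x'M\tilde E]$, where $\tilde E$ is the energy of that muon in the rest frame of the other parent.

If $\omega$ is the relative rapidity of the parents, then

$$
\langle1/\tilde E\rangle=\frac{2}{xM}\,\frac{\omega}{\sinh\omega}\le\frac2{xM}.
$$

The probability is therefore at most $W/(xx'M^2)$. The factor 2 from Section C.1 gives inequality 3.

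### C.5 Scalar sum of transverse momenta

We use the fact that rotational symmetry constrains the mean energy flux, as in Ref. [18]. For a given decay channel, the mean of $\sum_i(x_i/2)\,\delta(\mathbf n-\mathbf n_i)$ is a matrix in the spin space of the parent, of the form $\lambda_0+\lambda_1\,\mathbf n\cdot\boldsymbol\sigma$. Momentum conservation makes its first moment vanish, so $\lambda_1=0$. For any joint spin state and any function $f$,

$$
\Big\langle\sum_{i,j}\frac{x_ix'_j}4f(\mathbf n_i,\mathbf n'_j)\Big\rangle=\int\frac{d\mathbf n\,d\mathbf n'}{(4\pi)^2}f(\mathbf n,\mathbf n'). \tag{C.2}
$$

Boost a parent along the beam until it has only a transverse velocity $\mathbf v$, with Lorentz factor $\gamma$. Its daughters then carry energy fractions $w_i=(x_i/2)(1+\mathbf v\cdot\mathbf n_i)$, which sum to one. Let $s_i$ be the sine of the polar angle of daughter $i$ in this frame. Since $\gamma\ge1$,

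$$
H_T/M\ge\sum_{i,j}w_iw'_j\,(s_i+s'_j).
$$

The function $(a-s)_+=\max(a-s,0)$ is convex and decreasing. Jensen's inequality and Eq. (C.2) give

$$
\langle(a-H_T/M)_+\rangle\le\langle(a-s-s')_+\rangle ,
$$

where $s$ and $s'$ are independent at fixed parent momenta.

In terms of the boosted direction, $s$ is drawn from $d\Omega/[4\pi\gamma^4(1-vs\cos\phi)^3]$. By convexity, the $\phi$ average of this density increases with $s$. Thus $s$ is stochastically larger than for an isotropic direction.

The isotropic distribution function is $C(s)=1-\sqrt{1-s^2}$, extended by $C=1$ for $s>1$. Markov's inequality now gives, for $a>u$,

$$
P(H_T<uM)\le\frac1{a-u}\int_0^aC(s)\,C(a-s)\,ds . \tag{C.3}
$$

At $a=1.2$ the integral is 0.0282, which proves Eq. (3.4).

## References

[1] J. Kawamura, S. Raby and A. Trautner, arXiv:1906.11297 and arXiv:1911.11075.

[2] R. Aliberti et al., arXiv:2505.21476.

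[3] LHCb Collaboration, arXiv:2212.09153.

[4] J. Kawamura and S. Raby, Phys. Rev. D 104 (2021) 035007, arXiv:2104.04461.

[5] ATLAS Collaboration, JHEP 07 (2021) 167, arXiv:2103.11684.

[6] J. Kawamura and S. Shin, arXiv:2308.07814.

[7] ATLAS Collaboration, arXiv:2411.07143.

[8] ATLAS Collaboration, Eur. Phys. J. C 86 (2026) 247, arXiv:2508.19778.

[9] S. Bißmann, G. Hiller, C. Hormigos-Feliu and D. F. Litim, arXiv:2011.12964.

[10] A. Belyaev, M. Chakraborti, C. Shepherd-Themistocleous and C.-Y. Yao, arXiv:2607.23166.

[11] *Lepton flavor violation by three units in Higgs boson decays to six leptons*, arXiv:2612.06796.

[12] CMS Collaboration, Phys. Rev. Lett. 125 (2020) 151802, arXiv:2006.11191.

[13] Y. Kuno and Y. Okada, Rev. Mod. Phys. 73 (2001) 151, arXiv:hep-ph/9909265.

[14] A. L. Read, J. Phys. G 28 (2002) 2693.

[15] CMS Collaboration, arXiv:1804.04528; ATLAS Collaboration, arXiv:2012.00578.

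[16] B. Fuks, M. Klasen, D. R. Lamprea and M. Rothering, arXiv:1207.2159; LHC SUSY Cross Section Working Group, 13 TeV wino tables.

[17] J. Fiaschi, B. Fuks, M. Klasen and A. Neuwirth, arXiv:2304.11915, Table 3.

[18] D. M. Hofman and J. Maldacena, JHEP 05 (2008) 012, arXiv:0803.1467.
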